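\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Sharp Convergence Rate for Darcy's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Shen's $O(\sqrt{\e})$ error estimate for Darcy's law in a bounded, periodically perforated domain in $\R^d$, $d\ge 2$. The leading term of the two-scale expansion is multiplied by an ordinary cut-off function. The divergence of the product is large, but it is also the divergence of an explicit field of size $O(\sqrt{\e})$ with zero normal trace. A partition of unity then removes it at a cost $O(\sqrt{\e})$ in the energy norm. The proof needs no boundary layer problems, no second cell problem, no mesh-dependent norms, and no regularity theory for the Stokes equations.

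\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35Q35; 76S05.
\end{abstract}

\section{Introduction}\label{section-1}

We study the slow flow of a viscous fluid through a periodic array of obstacles, governed by
\begin{equation}\label{DP}
\left\{
\begin{aligned}
-\e^2\mu\Delta u_\e+\nabla p_\e&=f &\quad&\text{in }\Omega_\e,\\
\dv(u_\e)&=0&&\text{in }\Omega_\e,\\
u_\e&=0&&\text{on }\partial\Omega_\e,
\end{aligned}
\right.
\end{equation}
with $\mu>0$ and $0<\e<1$. The geometry is that of \cite{Shen}. The model obstacle $Y_s$ is a nonempty open subset of $Y=[0,1]^d$, $d\ge2$. It has Lipschitz boundary, lies at a positive distance from $\partial Y$, and leaves a connected fluid part $Y_f=(0,1)^d\setminus\overline{Y_s}$. Given a bounded Lipschitz domain $\Omega\subset\R^d$, set
\begin{equation}\label{O-e}
Z_\e=\{z\in\Z^d:\ \e(Y+z)\subset\Omega\},\qquad
\Omega_\e=\Omega\setminus\bigcup_{z\in Z_\e}\e(\overline{Y_s}+z).
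\end{equation}
We call the cubes $\e(Y+z)$, $z\in\Z^d$, \emph{cells}, and the sets removed in \eqref{O-e} \emph{holes}.

Let $(u_\e,p_\e)\in H_0^1(\Omega_\e;\R^d)\times L^2(\Omega_\e)$ solve \eqref{DP} weakly, with $\int_{\Omega_\e}p_\e\,dx=0$. The velocity is extended by zero. As in \cite{LA}, the pressure is extended to $\Omega$ by
\begin{equation}\label{P}
P_\e=p_\e\ \text{ in }\Omega_\e,\qquad
P_\e=\fint_{\e(Y_f+z)}p_\e\ \text{ in }\e(Y_s+z),\quad z\in Z_\e .
\end{equation}
The limit as $\e\to0$, identified by L.~Tartar \cite{Tartar} (see also G.~Allaire \cite{Allaire}), is described by Darcy's law,
\begin{equation}\label{Darcy}
\left\{
\begin{aligned}
\dv\big(K(f-\nabla p_0)\big)&=0&\quad&\text{in }\Omega,\\
n\cdot K(f-\nabla p_0)&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\qquad\quad \int_\Omega p_0\,dx=0.
\end{equation}
Here $n$ is the outward unit normal, and $K$ is the mean of the periodic matrix $W$ that solves the cell problem \eqref{W}. Our aim is an elementary proof of the following theorem of Z.~Shen \cite[Theorem 1.1]{Shen}. It was stated there for $\partial Y_s$ of class $C^{1,\alpha}$, a hypothesis that we shall not need.

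\begin{thm}\label{main}
Suppose that $\Omega$ is a bounded $C^{2,\alpha}$ domain in $\R^d$, where $d\ge2$ and $\alpha>0$, and that $f\in C^{1,1/2}(\overline\Omega;\R^d)$. Then, for $0<\e<1$,
\begin{equation}\label{main-1}
\begin{aligned}
&\|u_\e-\mu^{-1}W(x/\e)(f-\nabla p_0)\|_{L^2(\Omega)}+\|P_\e-p_0\|_{L^2(\Omega)}\\
&\qquad+\|\e\nabla u_\e-\mu^{-1}\nabla W(x/\e)(f-\nabla p_0)\|_{L^2(\Omega)}
\le C\sqrt{\e}\,\|f\|_{C^{1,1/2}(\overline\Omega)},
\end{aligned}
\end{equation}
with a constant $C$ determined by $d$, $\mu$, $\Omega$ and $Y_s$.
\end{thm}

For $d=2$, the rate $\e^{1/6}$ is due to E.~Maru\v{s}i\'c-Paloka and A.~Mikeli\'c \cite{MM}, and the rate $\sqrt\e$, for sufficiently smooth data, to G.~Jankowiak and A.~Lozinski \cite{JL}. The proof in \cite{Shen} uses two boundary layer correctors, which are controlled by Rellich, nontangential maximal function and Green function estimates. It also uses an interior corrector built from a second cell problem. L.~Wang, Q.~Xu and Z.~Zhang \cite{WXZ} treated the unsteady problem with boundary layer correctors based on Bogovski\u{\i}'s operator. L.~Balazi, G.~Allaire and P.~Omnes \cite{BAO} replaced the boundary layers by a special cut-off construction. They allow a connected solid part, but require smoother data.

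The work closest to ours is the recent paper of A.~Lozinski \cite{Loz}. For $d=2,3$, it obtains the rate $\sqrt\e$ whenever $f-\nabla p_0\in H^1(\Omega)$, in Lipschitz geometries that include connected solids, which we do not treat. Our argument has three features in common with it: only the leading term of the expansion is used, with its slow factor set to zero near $\partial\Omega$; the matrix $W-K$ is expressed through a flux corrector, as it already was in \cite{Shen}; and the divergence equation is solved on sets of size $\e$. In \cite{Loz} these ingredients are combined by finite element techniques. They involve a mesh fitted to $\partial\Omega$, a pressure norm made from jumps of cell averages, a discrete Poincar\'e inequality, two inf-sup conditions, and a Cl\'ement interpolant with trace estimates on the faces of the mesh. Here one identity and one partition of unity take the place of all these steps.

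The idea is as follows. Put $g=f-\nabla p_0$ and $w=W(x/\e)G$, where $G$ is obtained by cutting off $g$ at a distance of order $\e$ from $\partial\Omega$. The field $w$ satisfies the no-slip condition, and it satisfies the momentum equation up to an error $O(\sqrt\e)$. The obstruction is that $\dv(w)$ may be as large as $\e^{-1/2}$ in $L^2$. The usual bound $\e\|\nabla\Phi\|_{L^2}\le C\|h\|_{L^2}$ for the equation $\dv(\Phi)=h$ in $H_0^1(\Omega_\e;\R^d)$ therefore misses the target by a full power of $\e$. However, if $\phi$ denotes the flux corrector, the product rule gives
\begin{equation}\label{idea}
w=Kg+\dv\big(\e\phi(x/\e)G\big)+F,\qquad F=K(G-g)-\e\phi(x/\e)\nabla G.
\end{equation}
The first two terms are divergence free and have zero normal trace. Thus $\dv(w)=\dv(F)$, where $F\cdot n=0$ and $\|F\|_{L^2}=O(\sqrt\e)$. Such a right-hand side splits into local pieces $\dv(\theta_kF)$, each of mean zero. Solving for each piece separately, we obtain
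\begin{equation}\label{idea-2}
\e\|\nabla\Phi\|_{L^2}\le C\big\{\|F\|_{L^2}+\e\|\dv(F)\|_{L^2}\big\}=O(\sqrt\e),
\end{equation}
and an energy estimate finishes the proof.

The inequality in \eqref{idea-2} is close to known results. It is a variant of Tartar's restriction lemma \cite{Tartar}, with $\dv(F)$ in place of $\nabla F$. It is dual to the splitting of the pressure in $H^1+\e L^2$ used by N.~Masmoudi \cite{Masmoudi}, and it plays the role of the inf-sup condition in \cite{Loz}. Our contribution is to observe that \eqref{idea} and \eqref{idea-2} together make the plain cut-off argument work.

Section \ref{section-p} collects the preliminaries, among them the two classical results that we quote: the solvability of the divergence equation in a fixed domain, and the Schauder estimate for \eqref{Darcy}. The latter is the only place where $\Omega$ has to be better than Lipschitz. The inequality \eqref{idea-2} is proved in Section \ref{section-d}, and Theorem \ref{main} in Section \ref{section-C}.

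Replacing $u_\e$ by $\mu u_\e$, we take $\mu=1$ from now on. We sum over repeated indices $i,j,\ell$, write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and extend functions in $H_0^1$ by zero. The constants $C,c>0$ depend only on $d$, $\Omega$ and $Y_s$.

\section{Preliminaries}\label{section-p}

Let $\omega=\R^d\setminus\bigcup_{z\in\Z^d}(\overline{Y_s}+z)$. The columns $W_j=(W_j^1,\dots,W_j^d)$ of $W$ and the pressures $\pi_j$ are the 1-periodic weak solutions of
\begin{equation}\label{W}
-\Delta W_j+\nabla\pi_j=e_j\ \text{ and }\ \dv(W_j)=0\ \text{ in }\omega,\qquad W_j=0\ \text{ on }\partial\omega,
\end{equation}
with $\int_{Y_f}\pi_j\,dy=0$. After extension by zero, $W_j\in H^1_{\rm loc}(\R^d;\R^d)$, $\pi_j\in L^2_{\rm loc}(\R^d)$, and $\dv(W_j)=0$ in $\R^d$. The matrix $K=\int_YW\,dy$ is symmetric and positive definite.

With $g=f-\nabla p_0$, the weak form of \eqref{Darcy} is
\begin{equation}\label{weak}
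\int_\Omega Kg\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
This is a Neumann problem with constant coefficients. Under the hypotheses of Theorem \ref{main}, Schauder theory \cite[Section 6.7]{GT} bounds $p_0$ in $C^{2,\beta}(\overline\Omega)$, $\beta=\min(\alpha,1/2)$, by $C\|f\|_{C^{1,\beta}(\overline\Omega)}$. In particular,
\begin{equation}\label{Schauder}
\|p_0\|_{H^1(\Omega)}+\|g\|_{C^1(\overline\Omega)}\le C\|f\|_{C^{1,1/2}(\overline\Omega)}.
\end{equation}
The other result we quote is Bogovski\u{\i}'s lemma; see \cite[Lemma III.3.1 and Theorem III.3.1]{Galdi}.

\begin{lemma}\label{lemma-B}
Let $D$ be a bounded Lipschitz domain. For each $h\in L^2(D)$ of mean zero there is $\Phi\in H_0^1(D;\R^d)$ with $\dv(\Phi)=h$ and $\|\nabla\Phi\|_{L^2(D)}\le C_D\|h\|_{L^2(D)}$. The constant $C_D$ is invariant under translations and dilations. If $D$ is star-shaped with respect to every point of a ball of radius $r$, then $C_D$ is bounded in terms of $d$ and an upper bound for $\operatorname{diam}(D)/r$.
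\end{lemma}

The next two lemmas are standard (see \cite{Tartar} and \cite{JKO}, respectively), and we recall their proofs.

\begin{lemma}\label{lemma-P}
If $\psi\in H_0^1(\Omega_\e)$, then $\|\psi\|\le C\e\|\nabla\psi\|$.
\end{lemma}

\begin{proof}
Let $Q$ be a cell and $3Q$ the concentric cube of side $3\e$. Then $\psi$ vanishes on a subset of $3Q$ of measure at least $c\e^d$. If $Q\subset\Omega$, take the hole of $Q$; otherwise take $3Q\setminus\Omega$, using that $\Omega$ is Lipschitz. Poincar\'e's inequality gives $\int_{3Q}|\psi|^2\le C\e^2\int_{3Q}|\nabla\psi|^2$, and we sum over $Q$.
\end{proof}

\begin{lemma}\label{lemma-phi}
There are 1-periodic functions $\phi_{\ell j}^i\in H^1_{\rm loc}(\R^d)$ with
\begin{equation}\label{phi}
\partial_\ell\phi_{\ell j}^i=W_j^i-K_j^i\qquad\text{and}\qquad\phi_{\ell j}^i=-\phi_{ij}^\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j^i\in H^2_{\rm loc}(\R^d)$ be a periodic solution of $\Delta a_j^i=W_j^i-K_j^i$. Since $\dv(W_j)=0$, the periodic function $\partial_\ell a_j^\ell$ is harmonic, hence constant. Take $\phi_{\ell j}^i=\partial_\ell a_j^i-\partial_ia_j^\ell$.
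\end{proof}

All periodic functions that occur below are dominated by
\[
\Lambda=1+|W|+|\nabla W|+|\pi|+|\phi|\in L^2(Y),
\]
and we write $\Lambda_\e(x)=\Lambda(x/\e)$. Let $\Sigma_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. The set $\Omega$ meets at most $C\e^{-d}$ cells, and $\Sigma_{2d\e}$ meets at most $C\e^{1-d}$ cells. Therefore
\begin{equation}\label{count}
\|\Lambda_\e\|\le C\qquad\text{and}\qquad\|\Lambda_\e\|_{L^2(\Sigma_{2d\e})}\le C\sqrt\e .
\end{equation}
Note also that a cell meeting $\Omega\setminus\Sigma_{d\e}$ is contained in $\Omega$. In particular, $\Omega_\e\setminus\Sigma_{d\e}\subset\e\omega$.

\section{Correctors for the divergence}\label{section-d}

This section makes \eqref{idea-2} precise. Condition \eqref{hF} below is the weak form of $\dv(F)=h$ in $\Omega$ and $F\cdot n=0$ on $\partial\Omega$. The field $F$ is not required to vanish in the holes.

\begin{thm}\label{theorem-d}
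Let $\Omega$ be a bounded Lipschitz domain. Suppose that $h\in L^2(\Omega)$ vanishes in the holes and that, for some $F\in L^2(\Omega;\R^d)$,
\begin{equation}\label{hF}
\int_\Omega(h\varphi+F\cdot\nabla\varphi)\,dx=0\qquad\text{for all }\varphi\in C^\infty(\R^d).
\end{equation}
Then there is $\Phi\in H_0^1(\Omega_\e;\R^d)$ with $\dv(\Phi)=h$ and
\begin{equation}\label{d-1}
\e\|\nabla\Phi\|\le C\big\{\|F\|+\e\|h\|\big\}.
\end{equation}
\end{thm}

We use a partition of unity at scale $\e$ whose members are constant on each hole.

\begin{lemma}\label{lemma-U}
There are finitely many functions $\theta_k\in C_0^\infty(\R^d)$ and Lipschitz domains $D_k\subset\Omega_\e$ such that
\begin{enumerate}
\item[\rm(a)] $\sum_k\theta_k=1$ in $\Omega$, $\ |\theta_k|+\e|\nabla\theta_k|\le C$, and $\nabla\theta_k=0$ in the holes;
\item[\rm(b)] $\Omega_\e\cap\supp\theta_k\subset D_k$, no point lies in more than $C$ of the $D_k$, and $C_{D_k}\le C$.
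\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa>0$ and $\zeta\in C_0^\infty((0,1)^d)$ with $\zeta=1$ in the $\kappa$-neighborhood of $Y_s$. The first members of the partition are $\zeta(x/\e-z)$, $z\in Z_\e$, with the domains $\e(Y_f+z)$. What is left is $\rho=1-\sum_{z\in Z_\e}\zeta(x/\e-z)$, which vanishes within distance $\kappa\e$ of the holes.

To split $\rho$, recall that a Lipschitz domain admits $r_0,M>0$ with the following property. If $r<r_0$ and $B(x,r)$ meets $\Omega$, there is a Lipschitz domain $D$, star-shaped with respect to a ball of radius $r$, such that
\begin{equation}\label{patch}
\Omega\cap B(x,r)\subset D\subset\Omega\cap B(x,Mr).
\end{equation}
Indeed, if $B(x,r)\subset\Omega$, take the ball itself. Otherwise, choose coordinates centered at a point of $B(x,r)\cap\partial\Omega$ in which $\Omega$ is locally $\{y_d>\gamma(y')\}$, with $|\nabla\gamma|\le L$. Then $D=\{|y'|<2r,\ \gamma(y')<y_d<(5L+3)r\}$ works, the ball being centered at $(0,(5L+1)r)$.

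Let $r=c\e$, where $c<r_0$ and $2Mc<\kappa$. Take a smooth partition of unity $\{\xi_m\}$ on $\R^d$, subordinate to the balls $B(x_m,r)$, $x_m\in(r/d)\Z^d$, with $|\xi_m|+r|\nabla\xi_m|\le C$. The remaining members are those $\rho\xi_m$ that do not vanish identically in $\Omega$, with the domains given by \eqref{patch} for $x=x_m$. For such $m$ the ball $B(x_m,Mr)$ meets no hole, since otherwise $\rho$ would vanish on it. So these domains lie in $\Omega_\e$. They have bounded overlap by \eqref{patch}, and Lemma \ref{lemma-B} gives $C_{D_k}\le C$ for both kinds of domains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-d}]
Set $h_k=h\theta_k+F\cdot\nabla\theta_k$ in $\Omega$, so that $\sum_kh_k=h$. The function $h_k$ vanishes in the holes by (a), and in $\Omega_\e\setminus D_k$ by (b). Hence $\int_{D_k}h_k\,dx=0$ by \eqref{hF}. Lemma \ref{lemma-B} provides $\Phi_k\in H_0^1(D_k;\R^d)$ with $\dv(\Phi_k)=h_k$ and $\|\nabla\Phi_k\|\le C\|h_k\|$. Then $\Phi=\sum_k\Phi_k\in H_0^1(\Omega_\e;\R^d)$ has divergence $h$, and by the bounded overlap,
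\[
\|\nabla\Phi\|^2\le C\sum_k\int_{D_k}\big(|h|^2+\e^{-2}|F|^2\big)dx\le C\big\{\|h\|^2+\e^{-2}\|F\|^2\big\}.\qedhere
\]
\end{proof}

\section{Convergence rates}\label{section-C}

We deduce Theorem \ref{main} from the next estimate, which bounds the error in terms of any approximation $G$ of $g=f-\nabla p_0$ that vanishes near the boundary.

\begin{thm}\label{theorem-C}
Let $\Omega$ be a bounded Lipschitz domain and $f\in L^2(\Omega;\R^d)$. Let $G:\R^d\to\R^d$ be a Lipschitz function supported in $\Omega\setminus\Sigma_{d\e}$, and set
\begin{equation}\label{delta}
w=W(x/\e)G,\qquad\delta=\|g-G\|+\e\|\Lambda_\e G\|+\e\|\Lambda_\e\nabla G\|.
\end{equation}
Then
\begin{equation}\label{C-1}
\e\|\nabla(u_\e-w)\|+\|u_\e-w\|+\|P_\e-p_0\|\le C\big\{\delta+\sqrt\e\,\|p_0\|_{H^1(\Omega)}\big\}.
\end{equation}
\end{thm}

Observe that $w\in H_0^1(\Omega_\e;\R^d)$. The first lemma corrects its divergence, and the second estimates its defect in the momentum equation.

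\begin{lemma}\label{lemma-div}
There is $\Phi\in H_0^1(\Omega_\e;\R^d)$ with $\dv(\Phi)=\dv(w)$ and $\e\|\nabla\Phi\|\le C\delta$.
\end{lemma}

\begin{proof}
The function $h=\dv(w)=W_j(x/\e)\cdot\nabla G_j$ vanishes in the holes, and $\e\|h\|\le C\delta$. By \eqref{phi} and the product rule,
\begin{equation}\label{identity}
w^i=K_j^ig_j+\partial_\ell\big\{\e\phi_{\ell j}^i(x/\e)G_j\big\}+F^i,
\end{equation}
where
\[
F^i=K_j^i(G_j-g_j)-\e\phi_{\ell j}^i(x/\e)\partial_\ell G_j,\qquad\|F\|\le C\delta .
\]
Multiply \eqref{identity} by $\partial_i\varphi$, with $\varphi\in C^\infty(\R^d)$, and integrate over $\Omega$. The first term on the right contributes zero by \eqref{weak}. As $G$ has compact support in $\Omega$, the second contributes $-\e\int_\Omega\phi_{\ell j}^i(x/\e)G_j\,\partial_\ell\partial_i\varphi\,dx$, which is zero by skew-symmetry. Thus
\[
\int_\Omega F\cdot\nabla\varphi\,dx=\int_\Omega w\cdot\nabla\varphi\,dx=-\int_\Omega h\varphi\,dx,
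\]
and Theorem \ref{theorem-d} applies.
\end{proof}

\begin{lemma}\label{lemma-res}
Let $v=u_\e-w$ and $q=p_\e-p_0-\e\pi_j(x/\e)G_j$. Then, for all $\psi\in H_0^1(\Omega_\e;\R^d)$,
\begin{equation}\label{res}
\Big|\e^2\int_{\Omega_\e}\nabla v\cdot\nabla\psi\,dx-\int_{\Omega_\e}q\dv(\psi)\,dx\Big|\le C\delta\,\e\|\nabla\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $\psi\in C_0^\infty(\Omega_\e;\R^d)$. In this proof the integrals are over $\Omega_\e$, and $W_j$, $\partial_\ell W_j$, $\pi_j$ are evaluated at $x/\e$. From \eqref{DP},
\[
\e^2\int\nabla u_\e\cdot\nabla\psi-\int(p_\e-p_0)\dv(\psi)=\int g\cdot\psi .
\]
The field $G_j\psi$ has compact support in $\Omega_\e\setminus\Sigma_{d\e}\subset\e\omega$, so it can be used to test the rescaled problem \eqref{W}. Summing in $j$, we get
\[
\e\int\partial_\ell W_j\cdot\partial_\ell(G_j\psi)-\e\int\pi_j\dv(G_j\psi)=\int G\cdot\psi .
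\]
Subtract the two identities and use $\e\partial_\ell w=G_j\partial_\ell W_j+\e W_j\partial_\ell G_j$. The expression inside the absolute value in \eqref{res} is then seen to equal
\[
\int(g-G)\cdot\psi+\e\int\partial_\ell G_j\,\big\{\partial_\ell W_j\cdot\psi-\pi_j\psi^\ell-\e W_j\cdot\partial_\ell\psi\big\}.
\]
This is at most $C\delta\{\|\psi\|+\e\|\nabla\psi\|\}$ in absolute value, and Lemma \ref{lemma-P} gives \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-C}]
Step 1 (the velocity). With $\Phi$ from Lemma \ref{lemma-div}, the field $\psi=v+\Phi\in H_0^1(\Omega_\e;\R^d)$ is divergence free. By \eqref{res},
\[
\e^2\|\nabla\psi\|^2=\e^2\int_{\Omega_\e}\nabla v\cdot\nabla\psi\,dx+\e^2\int_{\Omega_\e}\nabla\Phi\cdot\nabla\psi\,dx\le C\delta\,\e\|\nabla\psi\|.
\]
Hence $\e\|\nabla v\|\le\e\|\nabla\psi\|+\e\|\nabla\Phi\|\le C\delta$, and $\|v\|\le C\delta$ by Lemma \ref{lemma-P}.

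\medskip\noindent
Step 2 (the pressure, up to a constant). Let $h=q-\fint_{\Omega_\e}q$ in $\Omega_\e$ and $h=0$ in the holes. Lemma \ref{lemma-B} with $D=\Omega$ gives $F\in H_0^1(\Omega;\R^d)$ with $\dv(F)=h$ and $\|F\|\le C\|h\|$. Theorem \ref{theorem-d} then gives $\psi\in H_0^1(\Omega_\e;\R^d)$ with $\dv(\psi)=h$ and $\e\|\nabla\psi\|\le C\|h\|$. By \eqref{res} and Step 1,
\[
\|h\|^2=\int_{\Omega_\e}q\dv(\psi)\,dx\le C\delta\|h\|.
\]
Since $\|\e\pi_j(x/\e)G_j\|\le\delta$ and $p_\e$ has mean zero, it follows that
\begin{equation}\label{p-1}
\|p_\e-p_0\|_{L^2(\Omega_\e)}\le C\delta+C\Big|\fint_{\Omega_\e}p_0\Big|.
\end{equation}

\noindent
Step 3 (the constant and the holes). The bounded function $\mathbf 1_{\Omega_\e}-|Y_f|$ has mean zero on each cell contained in $\Omega$, and these cells cover $\Omega$ up to a set of measure at most $C\e$. Recall that $\int_\Omega p_0\,dx=0$. Using Poincar\'e's inequality on the cells and the Cauchy inequality on the remaining set, we obtain
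\[
\Big|\int_{\Omega_\e}p_0\,dx\Big|=\Big|\int_\Omega\big(\mathbf 1_{\Omega_\e}-|Y_f|\big)p_0\,dx\Big|\le C\e\|\nabla p_0\|+C\sqrt\e\,\|p_0\|.
\]
As $|\Omega_\e|\ge|Y_f||\Omega|$, the last term in \eqref{p-1} is at most $C\sqrt\e\,\|p_0\|_{H^1(\Omega)}$. Finally, in the hole of a cell with fluid part $Q_f$, we have $P_\e-p_0=\fint_{Q_f}(p_\e-p_0)+\big(\fint_{Q_f}p_0-p_0\big)$. The same two inequalities yield
\[
\|P_\e-p_0\|\le C\|p_\e-p_0\|_{L^2(\Omega_\e)}+C\e\|\nabla p_0\|,
\]
and \eqref{C-1} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta_\e$ be a Lipschitz function with $0\le\eta_\e\le1$ and $|\nabla\eta_\e|\le C/\e$, supported in $\Omega\setminus\Sigma_{d\e}$ and equal to $1$ in $\Omega\setminus\Sigma_{2d\e}$. Take $G=\eta_\e g$ and write $N=\|f\|_{C^{1,1/2}(\overline\Omega)}$. By \eqref{Schauder},
\[
|g-G|+\e|G|+\e|\nabla G|\le CN\big(\e+\mathbf 1_{\Sigma_{2d\e}}\big)\qquad\text{a.e. in }\Omega .
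\]
Multiplying by $\Lambda_\e$ and using \eqref{count}, we find that $\delta+\|\Lambda_\e(g-G)\|\le CN\sqrt\e$. Moreover, in $\Omega$,
\begin{equation}\label{final}
\begin{aligned}
u_\e-W(x/\e)g&=(u_\e-w)-W(x/\e)(g-G),\\
\e\nabla u_\e-\nabla W(x/\e)g&=\e\nabla(u_\e-w)-\nabla W(x/\e)(g-G)+\e W(x/\e)\nabla G.
\end{aligned}
\end{equation}
The estimate \eqref{main-1} now follows from \eqref{C-1} and \eqref{Schauder}.
\end{proof}

We close with three remarks, none of which is used above. In them we assume, as in \cite{Shen}, that $\Omega$ is $C^{2,\alpha}$ and $\partial Y_s$ is $C^{1,\alpha}$. Then $W$ is Lipschitz in $\R^d$, by boundary regularity for the Stokes equations \cite{GM}.

\begin{remark}\label{remark-H1}
Lozinski \cite{Loz} showed that $f\in H^1$ suffices for the rate $\sqrt\e$. In the present geometry this also follows from Theorem \ref{theorem-C}. Let $S_\e$ be convolution with a standard mollifier supported in $B(0,\e)$, and take $G=S_\e(\eta_{2\e}g)$. In $L^2(\R^d)$, the norm of $a-S_\e a$ is at most that of $\e\nabla a$. By Jensen's inequality and Fubini's theorem, the norm of $\Lambda_\e S_\e a$ is at most $C$ times that of $a$. Therefore
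\[
\delta\le C\|g\|_{L^2(\Sigma_{4d\e})}+C\e\|g\|_{H^1(\Omega)}\le C\sqrt\e\,\|g\|_{H^1(\Omega)},
\]
where the last step is the trace inequality integrated across the layer. By \eqref{C-1}, \eqref{final} and the $H^2$ estimate for the Neumann problem, \eqref{main-1} holds with $\|f\|_{H^1(\Omega)}$ on the right.
\end{remark}

\begin{remark}
The extension to nonzero boundary data in \cite[Theorem 6.1]{Shen} is obtained in the same way. There $u_\e=b$ and $n\cdot Kg=b\cdot n$ on $\partial\Omega$, where $b\in H^1(\partial\Omega;\R^d)$ has zero total flux. For a small $c>0$, set $B(x-tn(x))=(1-t/(c\e))b(x)$ for $x\in\partial\Omega$ and $0<t<c\e$, and $B=0$ in the rest of $\Omega$. Then $B$ vanishes in the holes, and
\[
\delta_b:=\|B\|+\e\|\nabla B\|\le C\sqrt\e\,\big\{\|b\|_{L^2(\partial\Omega)}+\e\|\nabla_{\tan}b\|_{L^2(\partial\Omega)}\big\}.
\]
Replace $w$, $\delta$ and the field $F$ of \eqref{identity} by $w+B$, $\delta+\delta_b$ and $F+B$. In Lemma \ref{lemma-div}, the boundary terms produced by $Kg$ and by $B$ cancel. In Lemma \ref{lemma-res}, the only new term is $-\e^2\int\nabla B\cdot\nabla\psi$. So \eqref{C-1} still holds. With $G$ as in Remark \ref{remark-H1}, the left-hand side of \eqref{main-1} is at most
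\[
C\sqrt\e\,\big\{\|f\|_{H^1(\Omega)}+\|b\cdot n\|_{H^{1/2}(\partial\Omega)}+\|b\|_{L^2(\partial\Omega)}+\e\|\nabla_{\tan}b\|_{L^2(\partial\Omega)}\big\}.
\]
\end{remark}

\begin{remark}
The trace argument of \cite[Section 6]{Shen} shows that the exponent $1/2$ cannot be improved. For example, let $\Omega$ be the unit ball and $f=K^{-1}(-x_2,x_1,0,\dots,0)$, so that $p_0=0$. Put $E_\e=u_\e-W(x/\e)f$. The trace inequality and \eqref{main-1} give
\[
\|W(x/\e)f\|^2_{L^2(\partial\Omega)}\le C\|E_\e\|\,\|E_\e\|_{H^1(\Omega)}\le C\e^{-1/2}\|E_\e\|.
\]
Now $W$ is a uniform limit of trigonometric polynomials. By stationary phase, each nonconstant Fourier mode, evaluated at $x/\e$, tends to zero weakly in $L^2$ of the sphere. Hence $W(x/\e)f\rightharpoonup Kf\ne0$ in $L^2(\partial\Omega;\R^d)$, and $\liminf_{\e\to0}\e^{-1/2}\|E_\e\|>0$.
\end{remark}

\end{document}
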